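\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cw}{c_{\rm w}}
\newcommand{\sw}{s_{\rm w}}
\newcommand{\guv}{g_{\rm UV}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Optimal Bounds on Yukawa and Gauge Couplings\\[4pt]
in Warped Gauge-Higgs Unification}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tree-level couplings of quarks and leptons in five-dimensional gauge-Higgs
unification obey exact bounds, valid for arbitrary warp factor and bulk mass
profile and to all orders in the Wilson line phase $\theta$. In the $SU(3)$
model the Yukawa coupling, in units of its standard model value, exceeds
$\cos\half\theta/(1-\rho^2)$, where $\rho$ is the ratio of the fermion mass to
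the mass of its first Kaluza-Klein (KK) excitation. An upper bound is given
by elliptic integrals and is attained by a bulk mass shaped as a Jacobi $\sn$
function. Both bounds are optimal for every $\theta$ and $\rho$, and the
allowed range of $\rho$ is $0<\rho<\tan\frac14\theta$. The results extend to the
Higgs couplings of the top quark and the $W$ boson in $SO(5)\times U(1)$ models.
For a non-increasing warp factor, the $W$ coupling of any fermion in the $SU(3)$
model lies between $\cos^2\half\theta$ and $1$ times that of a fermion on the
ultraviolet brane. These limits are optimal as well.
\end{abstract}

\section{Introduction}

When the Higgs boson is the fluctuation of a Wilson line phase $\theta$ in an
extra dimension \cite{YH}, its couplings follow from the gauge interaction and
the geometry. Most models of this kind \cite{ACP} are built in the
Randall-Sundrum (RS) spacetime \cite{RS}. For the $SU(3)$ model in that
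spacetime, Hosotani, Noda, Sakamura and Shimasaki \cite{HNSS} made two
predictions. The Yukawa couplings are reduced by a factor close to
$\cos\half\theta$ for a large bulk mass, and close to $(2/\theta)\sin\half\theta$
for zero bulk mass. The $W$ couplings violate universality, by amounts which
they computed numerically. In this paper we replace both predictions by exact
inequalities which do not depend on the geometry, and we show that the
inequalities cannot be improved.

Much has been learned since Ref.~\cite{HNSS}. The reduction of the Higgs
couplings was found in the $SO(5)\times U(1)$ models \cite{HS,HOOS,HK,FHHOY}.
In flat space with a constant bulk mass the Yukawa coupling is known exactly
\cite{HKLT}. Gauge couplings have been obtained at leading order in the
electroweak scale \cite{AC}, and numerically in specific RS models \cite{HNU}.
Falkowski \cite{Falk1} derived the equation for the spectrum with an arbitrary
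warp factor. It shows that the light masses are proportional to a sine of the
phase, up to relative corrections of order $m^2/m_{\rm KK}^2$; see also
Ref.~\cite{Sakamura}. Exact statements are available for sums over a whole
Kaluza-Klein (KK) tower, such as the gluon fusion amplitude \cite{Falk2} and
the gauge anomalies \cite{anomaly}. These results do not determine how far the
coupling of a single quark or lepton can move from its leading value when the
geometry and the bulk mass are varied.

We answer this question in terms of physical masses. Let $m_0$ be the mass of a
fermion and $m_1$ the next mass in its tower, and put $\rho=m_0/m_1$. Let
$\kappa$ be the Yukawa coupling divided by its standard model value. Our main
result is that, for $0<\theta<\pi$,
\be
 \rho<\tan\frac\theta4\,,\qquad
 \frac1{1-\rho^2}<\frac{\kappa}{\cos\half\theta}\le\chi_+(\rho,\theta)
 \le\frac2\theta\tan\frac\theta2\,.
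 \label{main}
\ee
The function $\chi_+$ is given in (\ref{chiplus}). For each allowed
$(\rho,\theta)$, the quantities $1/(1-\rho^2)$ and $\chi_+$ are the infimum and the
maximum over all backgrounds. In particular the two limiting values in
Ref.~\cite{HNSS} are the extremes over all geometries. For the $W$ coupling we
find the optimal range (\ref{gwindow}), and an all-order bound (\ref{gRS}) on the
violation of universality in the RS spacetime.

The method is to regard the KK spectrum as a band spectrum whose quasi-momentum
is $\theta$. We use the theorem of Marchenko and Ostrovskii \cite{MO,EY}, which
represents the quasi-momentum as a conformal map onto a comb. Comparison of
nested combs is a form of the Lindel\"of principle, used by Kargaev and
Korotyaev to estimate effective masses \cite{KK}. The concavity of the lowest
band and the product formula for the discriminant are familiar in the theory of
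periodic media (see Refs.~\cite{KK,media}), and they suffice for the part of
(\ref{main}) that does not involve $\rho$. The extremal bulk mass is the kink
crystal of the Gross-Neveu model \cite{GN}. To our knowledge its extremal
property, the optimal bounds at fixed $\rho$, and the bounds on the $W$ coupling
are new.

The model is defined in section 2, and its mode functions are given in
section 3. The mass spectrum is analyzed in section 4. Gauge couplings are
bounded in section 5 and Yukawa couplings in section 6, where the
$SO(5)\times U(1)$ models are also treated. Section 7 discusses the scope of the
results. The appendices contain the calculations with elliptic functions.

\section{Gauge theory in a general warped spacetime}

We use a conformal coordinate,
\be
 ds^2=a(z)^2\,(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad 0\le z\le L,\qquad a(0)=1 .
\ee
The ultraviolet (UV) and infrared (IR) branes are at $z=0$ and $z=L$. The warp
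factor is any positive $C^1$ function. Only in section 5 is it assumed to be
non-increasing. The RS spacetime has $a=(1+kz)^{-1}$ and
$1+kL=z_\pi=e^{k\pi R}$.

The fields are those of Ref.~\cite{HNSS}, an $SU(3)$ gauge field and a triplet
$\psi=(\psi_1,\psi_2,\psi_3)$. The bulk mass $M(z)$ may be any continuous real
function. After a factor $a^2$ is absorbed into $\psi$, the action is
\be
 I=\int d^4x\,dz\Big[-\frac a2\tr F_{MN}F^{MN}
 +i\bar\psi\big(\gamma^\mu D_\mu+\gamma_5D_z-aM\big)\psi\Big],
\ee
with indices contracted by the flat metric. The orbifold parity is
${\rm diag}(-1,-1,1)$ at both branes, so that $\psi_{1R}$, $\psi_{2R}$ and
$\psi_{3L}$ vanish there.

The phase $\theta$ and the canonically normalized Higgs field $H$ appear in
\be
 A_z=\frac1{g_5}\Big(\theta+\frac{H(x)}{f_H}\Big)\tau'(z)\frac{\lambda^7}2,\qquad
 \tau(z)=\frac{\int_0^za^{-1}}{\int_0^La^{-1}},\qquad
 \frac1{f_H^2}=g_5^2\int_0^L\frac{dz}a .
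 \label{Az}
\ee
The gauge coupling of the unbroken theory is $g_4=g_5(\int_0^La\,dz)^{-1/2}$.
The spectrum is even and $2\pi$-periodic in $\theta$. We take $0<\theta<\pi$ and
write
\be
 \sw=\sin\half\theta,\qquad \cw=\cos\half\theta,\qquad
 e=(1,0),\qquad n=(\cw,\sw).
\ee

\section{Spectrum and mode functions}

The transformation $\Omega=\exp(-\frac i2\theta\tau(z)\lambda^7)$ removes the
background from the bulk and rotates the IR boundary conditions
\cite{HNSS,Falk1}. Introduce the weight
\be
 w(z)=\exp\Big(-2\int_0^zaM\Big)\quad\text{for a fermion},\qquad
 w(z)=a(z)\quad\text{for the $W$ boson},
\ee
and put $\mu=-w'/2w$ and $I_\pm=\int_0^Lw^{\pm1}dz$.

In the new gauge, write the left- and right-handed mode functions of
$(\psi_2,\psi_3)$ as $f^-=\sqrt w\,u$ and $f^+=p/\sqrt w$, where $u$ and $p$ have
two components. For the $W$ tower let $u$ be the mode function of
$(A^1_\mu,A^4_\mu)$. In both cases a mode of mass $m$ satisfies
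\be
 u'=\frac mw\,p,\qquad p'=-mw\,u,
 \label{eom}
\ee
with the self-adjoint boundary conditions
\be
 u\parallel e,\ \ p\perp e\quad(z=0),\qquad
 u\parallel n,\ \ p\perp n\quad(z=L).
 \label{bc}
\ee
The field $\psi_{1L}$ has the massless mode $\sqrt{w/I_+}$.

Let $T(z)=\big(\begin{smallmatrix}A&B\\-C&D\end{smallmatrix}\big)$ be the transfer
matrix of (\ref{eom}), with $T(0)=1$. Then
\be
 A'=-\frac mwC,\quad B'=\frac mwD,\quad C'=mwA,\quad D'=-mwB,\quad AD+BC=1 .
 \label{ABCD}
\ee
The UV conditions give $u=(b_1A,b_2B)$ and $p=(-b_1C,b_2D)$. The IR conditions
have a nontrivial solution if and only if $\cw^2BC=\sw^2AD$ at $z=L$, that is,
\be
 F(m)\equiv B(L)C(L)=\sw^2 .
 \label{spec}
\ee
This is the quantization condition of Ref.~\cite{Falk1}. We normalize the modes
by $u(0)=e$, so that
\be
 u(z)=\Big(A(z),\ \frac{\sw}{\cw}\,\frac{A(L)}{B(L)}\,B(z)\Big).
 \label{mode}
\ee

\section{Mass spectrum}

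\subsection{General properties of the mass spectrum}

Extend $w$ to $[0,2L]$ by $w(2L-z)=w(z)$. The transfer matrix over the doubled
interval is $\sigma_3T(L)^{-1}\sigma_3T(L)$. Half of its trace is
\be
 \Delta(m)=1-2F(m),
\ee
so that (\ref{spec}) is the Bloch condition $\Delta(m)=\cos\theta$. The function
$\Delta$ is real, even and entire of exponential type. It has the usual
asymptotics of a Dirac system, $\Delta(m)=\cos2Lm+o(e^{2L|{\rm Im}\,m|})$. All
roots of $\Delta^2=1$ are real, since they are eigenvalues of
(\ref{eom}), (\ref{bc}) at $\theta=0$ or $\pi$.

As a function of $m^2$, $F$ has order $\frac12$. Since $B(L)\simeq mI_-$ and
$C(L)\simeq mI_+$ for small $m$, Hadamard's theorem gives
\be
 F(m)=I_+I_-\,m^2\prod_{i=1}^\infty\Big(1-\frac{m^2}{\hat m_i^2}\Big).
 \label{product}
\ee
Here $0<\hat m_1\le\hat m_2\le\cdots$ are the KK masses at $\theta=0$.

For a sequence of heights $\ell_j\ge0$, $j\in\mathbb Z$, the {\it comb}
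${\cal K}(\ell)$ is the upper half-plane with the vertical slits
$[j\pi,\,j\pi+i\ell_j]$ removed. We need the following theorem of Marchenko and
Ostrovskii (Ref.~\cite{MO}; see section 2 of Ref.~\cite{EY}).
\begin{quote}
Let $\Delta$ be a real entire function such that the roots of $\Delta^2=1$ are
all real and are unbounded in both directions. Then $\Delta=\cos q$, where $q$
maps the upper half-plane conformally onto a comb and $q(\infty)=\infty$.
Conversely every comb arises in this way, from a map which is unique up to a
real affine change of its argument. The map $q$ is continuous up to the real
axis.
\end{quote}
In our case $\Delta$ is even and $\Delta(0)=1$. We may therefore take $q(0)=0$,
$\ell_0=0$, $\ell_{-j}=\ell_j$ and $q(-\bar m)=-\overline{q(m)}$. All combs and maps
below are normalized in this way, which leaves only the scale of $m$ free.

As $m$ increases along the real axis, $q(m)$ runs along the boundary of the
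comb. The preimage of $((j-1)\pi,j\pi)$ is the $j$-th {\it band}, on which $q$ is
analytic and $q'>0$. The preimage of the $j$-th slit is the $j$-th {\it gap}.
The two lightest masses are determined by
\be
 q(m_0)=\theta,\qquad q(m_1)=2\pi-\theta .
 \label{m0m1}
\ee
The first gap lies between $m_0$ and $m_1$. All higher gaps, and all the
$\hat m_i$, lie above $m_1$. We shall study the scale-invariant quantities
\be
 \rho=\frac{m_0}{m_1},\qquad
 \chi=\frac{d\ln m_0}{d\ln\sw}=\frac{2\tan\half\theta}{m_0\,q'(m_0)} .
 \label{chi}
\ee
The usual low-energy approximation $m_0\propto\sw$ amounts to $\chi=1$.

\subsection{The first KK excitation}

Put $x=m_0^2+\lambda(m_1^2-m_0^2)$ with $0\le\lambda\le1$. From (\ref{product}),
\be
 F(\sqrt x)=\sw^2\,\frac{x}{m_0^2}\,P(\lambda),\qquad
 P(\lambda)=\prod_i(1-\lambda d_i),\qquad
 d_i=\frac{m_1^2-m_0^2}{\hat m_i^2-m_0^2}\in(0,1).
 \label{P}
\ee
We have $P(0)=1$, and $F(m_1)=\sw^2$ gives $P(1)=\rho^2$. Every term of $P''$ is
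positive, so $P$ is strictly convex. Hence
\be
 P(\lambda)<1-\lambda(1-\rho^2)\quad(0<\lambda<1),\qquad
 \sum_id_i=-P'(0)>1-\rho^2 .
 \label{convex}
\ee
For $m_0^2<x<m_1^2$ the first inequality gives
\be
 F(\sqrt x)<\sw^2\,\frac{x\,(m_0^2+m_1^2-x)}{m_0^2m_1^2}
 \le\frac{\sw^2}4\Big(\rho+\frac1\rho\Big)^2 .
\ee
But $F=1$ at the point of this interval where $q=\pi$. Thus
$\rho+\rho^{-1}>2/\sw$, or
\be
 m_1>m_0\cot\frac\theta4 .
 \label{ratio}
\ee

\subsection{Comparison of two spectra}

Let $q$ and $\tilde q$ belong to combs with $\ell_j\ge\tilde\ell_j$ for all $j$. Since
${\cal K}(\ell)\subset{\cal K}(\tilde\ell)$, the function $\Psi=\tilde q^{-1}\circ q$
maps the upper half-plane into itself. It is bounded on bounded sets and obeys
$\Psi(-\bar m)=-\overline{\Psi(m)}$. At a real point $m$, ${\rm Im}\,\Psi$ is
nonzero precisely when $q(m)$ lies on the part of a slit above the height
$\tilde\ell_j$. The Herglotz representation of $\Psi$, with the contributions of
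the two half-axes combined, therefore reads
\be
 \Psi(m)=m\,\phi(m^2),\qquad
 \phi(x)=\phi_\infty+\int\frac{d\sigma(\xi)}{\xi-x}.
 \label{herglotz}
\ee
Here $\phi_\infty\ge0$ and $d\sigma(m^2)=(2/\pi)\,{\rm Im}\,\Psi(m)\,dm\ge0$. The
measure $\sigma$ is supported in those gaps of $q$ for which $\ell_j>\tilde\ell_j$,
and it is nonzero on each of them. (We use the words band and gap also for the
corresponding intervals of $m^2$.)

By (\ref{m0m1}), $\tilde m_0=\Psi(m_0)$ and $\tilde m_1=\Psi(m_1)$ for every $\theta$.
Differentiating the first relation gives
\be
 \frac{\tilde\chi}{\chi}=1+\frac{2x\,\phi'(x)}{\phi(x)}\bigg|_{x=m_0^2}\ge1,
 \label{compare}
\ee
with equality only if the two combs coincide.

Taking $\tilde\ell=0$ and $\tilde q(m)=m$, we find
\be
 \chi\le\frac2\theta\tan\frac\theta2 .
 \label{flatbound}
\ee
Equality requires $\Delta=\cos2Lm$ and hence $I_+I_-=L^2$. By the Schwarz
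inequality this happens only for constant $w$. Eq.~(\ref{flatbound}) says that
$m_0/\theta$ is non-increasing in $\theta$. Together with (\ref{product}) it yields
\be
 \frac{\sw}{\sqrt{I_+I_-}}<m_0\le\frac{\theta}{2\sqrt{I_+I_-}}\le\frac\theta{2L}.
 \label{m0}
\ee

\subsection{Spectra with a single gap}

For $0<\epsilon<1$ let $K'$ and $E'$ be the complete elliptic integrals of modulus
$\sqrt{1-\epsilon^2}$. The function
\be
 Q_\epsilon(m)=2\int_0^m\frac{(E'-K'\zeta^2)\,d\zeta}
 {\sqrt{(\epsilon^2-\zeta^2)(1-\zeta^2)}}
 \label{Q}
\ee
maps the upper half-plane onto a comb with slits at $\pm\pi$ only (appendix A).
Thus $q=jQ_\epsilon$ describes a spectrum in which only the $j$-th gap is open.
For any warp factor it is realized by the bulk mass
\be
 a(z)M(z)=(1-\epsilon)\,\sn\Big((1+\epsilon)z,\ \frac{1-\epsilon}{1+\epsilon}\Big),
 \qquad L=jK' ,
 \label{crystal}
\ee
as verified in appendix B. The second argument of $\sn$ is the modulus, and
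the unit of mass is the upper edge of the gap.

For these spectra $\rho$ is continuous in $\epsilon$. As $\epsilon\to1$ we have
$Q_\epsilon\to\pi m$, so that $\rho$ tends to the flat-space value
\be
 \rho_{\rm flat}=\frac{\theta}{2\pi-\theta}.
\ee
Now let $\epsilon\to0$. For $j=1$, $m_0<\epsilon$ and $m_1>1$, so $\rho\to0$. For $j=2$
both masses are below $\epsilon$, where $Q_\epsilon\to2\arcsin(m/\epsilon)$. Then
$m_0/\epsilon\to\sin\frac14\theta$ and $m_1/\epsilon\to\cos\frac14\theta$. Consequently
\be
 j=1\ \text{ covers }\ 0<\rho<\rho_{\rm flat},\qquad
 j=2\ \text{ covers }\ \rho_{\rm flat}<\rho<\tan\frac\theta4 .
 \label{cover}
\ee
Every value of $\rho$ allowed by (\ref{ratio}) therefore occurs.

\section{Gauge couplings}

In this section $a(z)$ is non-increasing. Let $u$ and $h$ be the lightest
fermion mode and the lightest $W$ mode, with $u(0)=h(0)=e$. The overlap integral
which defines the left-handed charged-current coupling \cite{HNSS} becomes
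\be
 g_f=\guv\,\frac{\av{u\cdot h}}{\av{|u|^2}^{1/2}},\qquad
 \guv=g_5\Big(\int_0^La|h|^2dz\Big)^{-1/2}.
 \label{gf}
\ee
Here $\av X=I_+^{-1}\int_0^LwX\,dz$ is the average with the fermion weight. The
constant $\guv$ is the coupling of a fermion localized on the UV brane, and it
is the same for all flavors. We shall show that, for every bulk mass profile,
\be
 \cos^2\frac\theta2\le\frac{g_f}{\guv}\le1 .
 \label{gwindow}
\ee
Two properties of the lightest mode are needed. They hold for both $u$ and $h$.

The first is a lower bound on the components. For $0\le m\le m_0$ we have
$A(L)D(L)=1-F>0$. The zeros of $A$ and $D$ in $z$ are simple by (\ref{ABCD}), and
there are none at $m=0$. As $m$ grows, a zero could enter $[0,L]$ only through
$z=L$. Hence $A,D>0$ on $[0,L]$ at $m=m_0$. It follows that $B$ and $C$ increase
from $0$, while $A$ and $D$ decrease from $1$. In particular
$A(L)=\cw^2/D(L)\ge\cw^2$.

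Use the coordinate
\be
 t(z)=\frac1{I_-}\int_0^z\frac{dz'}{w(z')},
\ee
which equals $\tau(z)$ for the $W$ boson. The derivatives $dA/dt=-mI_-C$ and
$dB/dt=mI_-D$ are decreasing, so both components of (\ref{mode}) are concave in
$t$. Since $u(L)=A(L)\,n/\cw$, we obtain, component by component,
\be
 u\ge(1-t)\,e+t\,\cw n,\qquad h\ge(1-\tau)\,e+\tau\,\cw n .
 \label{chord}
\ee

The second property is that
\be
 |u(z)|\le1\qquad\text{if $w$ is non-increasing}.
 \label{modulus}
\ee
Indeed, by (\ref{eom}) and (\ref{bc}), $Z=u\cdot p$ vanishes at both branes and
satisfies
\be
 -Z''-4m^2Z=-2m\mu\,\big(w|u|^2+|p|^2/w\big)\le0 .
\ee
The Dirichlet Green function of the operator on the left is
$\sin(2mz_<)\sin(2m(L-z_>))/(2m\sin2mL)$. It is non-negative, because
$2m_0L\le\theta<\pi$ by (\ref{m0}). Hence $Z\le0$ and $(|u|^2)'=2mZ/w\le0$.

The upper bound in (\ref{gwindow}) now follows from $|h|\le1$ and the Schwarz
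inequality. For the lower bound write $u=(u_1,u_2)$ and $\beta=u\cdot n$. The ratio
$u_2/u_1$ increases from $0$ to $\sw/\cw$, so that
$u_1-\cw\beta=\sw(\sw u_1-\cw u_2)\ge0$. With $u_1\le1$ and (\ref{chord}) this gives
\be
 \cw\le\beta\le\frac1{\cw},\qquad
 u\cdot h\ge(1-\tau)u_1+\tau\cw\beta\ge\cw\beta .
\ee
Moreover
\be
 |u|^2=\beta^2+\frac{(u_1-\cw\beta)^2}{\sw^2}
 \le1+\frac{(\beta-\cw)^2}{\sw^2}\le\frac\beta{\cw},
\ee
where we used first $u_1\le1$ and then $0\le\beta-\cw\le\sw^2/\cw$. Therefore
$g_f/\guv\ge\cw^{3/2}\av\beta^{1/2}\ge\cw^2$, which proves (\ref{gwindow}).

Neither limit can be improved. The upper one is approached by a fermion
localized at $z=0$. For the lower one take the RS spacetime with large $z_\pi$.
For the $W$ boson, (\ref{ABCD}) gives $1-D(L)\le m_W^2L^2/2$. This tends to zero
with $1/\ln z_\pi$ by (\ref{m0}), so that $h(L)\cdot e\to\cw^2$. At fixed $z_\pi$,
in units with $L=1$, let the fermion weight be a smoothed step function with the
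values $1$, $\delta^{-2}$, $\delta^2$ on successive intervals of lengths
$1-2\delta$, $\delta$, $\delta$. As $\delta\to0$ the average concentrates on the
middle interval, where $t\to0$. There $u\to e$, because $1-\sw^2t\le u_1\le1$ and
because $\cw^2\le D\le1$ implies $B(z)/B(L)\le t/\cw^2$. Hence
$g_f/\guv\to h(L)\cdot e$.

A stronger bound holds if $M(z)\ge0$. Then (\ref{modulus}) applies to the fermion
too, and the scalar product of the two inequalities (\ref{chord}) gives
\be
 0\le1-\frac{g_f}{\guv}\le\sw^2\,\av{t+\tau-t\tau}.
 \label{goverlap}
\ee
In the RS spacetime with $M=ck$, put $\zeta=(1+kz)/z_\pi$. Then
$w=(z_\pi\zeta)^{-2c}$, $t\le\zeta^{2c+1}$ and $\tau\le\zeta^2$. The function
$t+\tau-t\tau$ increases in both arguments. For $0\le c<\frac32$ we thus have
\be
 I_+\av{t+\tau-t\tau}\le\frac{z_\pi^{1-2c}}k\Big(\frac12+\frac1{3-2c}-\frac14\Big),
 \qquad I_-\le\frac{z_\pi^{2c+1}}{(2c+1)k}.
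\ee
By (\ref{m0}), $\sw^2<m_f^2I_+I_-$, where $m_f$ is the fermion mass. We arrive at
\be
 0\le1-\frac{g_f}{\guv}\le\frac{7-2c}{4(2c+1)(3-2c)}\Big(\frac{m_fz_\pi}k\Big)^2 .
 \label{gRS}
\ee
No expansion in $\theta$, $m_f$ or $1/z_\pi$ has been made. As Table 1 shows, the
bound is about twice the numerical values reported in Ref.~\cite{HNSS}.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & muon & tau & top\\ \hline
$m_f$ (GeV) & 0.106 & 1.78 & 175\\
$c$ & 0.715 & 0.633 & 0.436\\ \hline
bound (\ref{gRS}) & $1.7\times10^{-8}$ & $4.8\times10^{-6}$ & $4.9\times10^{-2}$\\
$1-g_f/g_e$ in Ref.~\cite{HNSS} & $9.26\times10^{-9}$ & $2.50\times10^{-6}$
 & $2.2\times10^{-2}$\\ \hline
\end{tabular}
\caption{The bound on non-universality for the parameters of Ref.~\cite{HNSS},
$\theta=\half\pi$ and $kR=12$, for which $k/z_\pi\simeq0.49$ TeV. The bound for the
electron is below $10^{-12}$, so $g_e$ may be identified with $\guv$.}
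\end{table}

\section{Yukawa couplings}

In the original gauge the mass operator depends linearly on $\theta+H/f_H$, and
the boundary conditions are fixed. First-order perturbation theory then gives
the Yukawa coupling exactly as $y=f_H^{-1}dm_0/d\theta$ \cite{HK,HKLT}. We compare it
with the standard model value $m_0/v$, where $v=2f_H\sw$ is the low-energy value
of $2m_W/g_4$:
\be
 \kappa\equiv\frac{yv}{m_0}=\cw\,\chi .
 \label{kappa}
\ee
It remains to bound $\chi$ at fixed $\rho$ and $\theta$.

\subsection{The lower bound}

The logarithmic derivative of (\ref{product}) is
\be
 1-\frac1\chi=\sum_i\frac{m_0^2}{\hat m_i^2-m_0^2}=\frac{\rho^2}{1-\rho^2}\sum_id_i .
\ee
We have $\sum d_i>1-\rho^2$ by (\ref{convex}), and
$\sum d_i<-\sum\ln(1-d_i)=\ln\rho^{-2}$. Therefore
\be
 \rho^2<1-\frac1\chi<\frac{\rho^2\ln\rho^{-2}}{1-\rho^2}.
 \label{elementary}
\ee
The left inequality is the lower bound in (\ref{main}). The right one is a simple
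upper bound, which is sharpened in section 6.2.

To see that the lower bound is optimal, take three layers of width $\delta$, on
which $w$ is proportional to $\alpha/\delta$, $\delta$ and $1/(\alpha\delta)$, with
$\alpha>1$. The normalization of $w$ does not affect $F$. As $\delta\to0$, locally
uniformly in $m$,
\be
 T(L)\to\begin{pmatrix}1&0\\-m/\alpha&1\end{pmatrix}
 \begin{pmatrix}1&m\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\-\alpha m&1\end{pmatrix},\qquad
 F\to m^2\Big(\alpha+\frac1\alpha-m^2\Big).
 \label{layers}
\ee
The same holds if the steps are smoothed over sufficiently short distances. In
the limit $m_0^2m_1^2=\sw^2$ and $m_0^2+m_1^2=\alpha+\alpha^{-1}$, so that
\be
 \rho+\frac1\rho=\frac1{\sw}\Big(\alpha+\frac1\alpha\Big),\qquad
 \chi=\frac1{1-\rho^2}.
\ee
As $\alpha$ varies, $\rho$ runs monotonically through $(0,\tan\frac14\theta)$. By
continuity $\alpha$ can be adjusted to keep $\rho$ fixed while $\delta\to0$. Hence
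$1/(1-\rho^2)$ is the infimum of $\chi$ for every allowed $\rho$.

\subsection{The upper bound}

At $\rho=\rho_{\rm flat}$ the optimal bound is (\ref{flatbound}), and we define
$\chi_+=(2/\theta)\tan\half\theta$ there. For any other $\rho$ choose $j=1$ or $2$
according to (\ref{cover}), and determine $\epsilon$ and $m_*$ from
\be
 jQ_\epsilon(m_*)=\theta,\qquad jQ_\epsilon(m_*/\rho)=2\pi-\theta .
 \label{match}
\ee
By (\ref{chi}), the value of $\chi$ for this single-gap spectrum is
\be
 \chi_+(\rho,\theta)=\tan\frac\theta2\;
 \frac{\sqrt{(\epsilon^2-m_*^2)(1-m_*^2)}}{j\,m_*\,(E'-K'm_*^2)} .
 \label{chiplus}
\ee
We shall prove that every background with the same $\rho$ satisfies
\be
 \chi\le\chi_+(\rho,\theta),
 \label{upper}
\ee
with equality only if its comb is that of $jQ_\epsilon$.

Let $q$ and $\ell$ refer to the given background. Let $q^*$ and $\ell^*$ refer to the
single-gap spectrum, rescaled so that it has the same $m_0$. It then has the
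same $m_1$ as well. In general neither comb contains the other. We therefore
introduce a third comb, with heights $\max(\ell_i,\ell_i^*)$, and call its map
$q^\vee$. In the rest of the proof, bands and gaps are those of $q^\vee$. Let $x_0$
and $x_1$ be the squares of its two lightest masses, and $\chi^\vee$ its value of
$\chi$.

Section 4.3 applies to both $q^{-1}\circ q^\vee$ and $q^{*-1}\circ q^\vee$. Denote
the resulting functions and measures by $\phi,\sigma$ and $\phi^*,\sigma^*$. The
measure $\sigma^*$ lives on the gaps with $\ell_i>\ell_i^*$. The measure $\sigma$
lives on the gaps with $\ell_i<\ell_i^*$, and so at most on the $j$-th gap. Put
\be
 G(x)=\phi^*(x)-\phi(x)={\rm const}+\int\frac{d\nu(\xi)}{\xi-x},
 \qquad\nu=\sigma^*-\sigma .
\ee
The two spectra share $m_0$ and $m_1$, so $G(x_0)=G(x_1)=0$. Subtracting these
equations gives
\be
 \int\frac{d\nu(\xi)}{(\xi-x_0)(\xi-x_1)}=0 .
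 \label{constraint}
\ee
From (\ref{compare}),
\be
 \chi_+-\chi=\frac{2x_0\chi^\vee}{\phi(x_0)}\,G'(x_0),\qquad
 G'(x_0)=\int\frac{d\nu(\xi)}{(\xi-x_0)^2}.
 \label{Gprime}
\ee
There are three cases.
\begin{enumerate}
\item $\ell_j\ge\ell_j^*$. Then $\sigma=0$ and $G'(x_0)\ge0$. Equality requires
$\sigma^*=0$, that is, $\ell=\ell^*$.

\item $j=1$ and $\ell_1<\ell_1^*$. Then $\nu$ is negative and nonzero on the first
gap, where $x_0<\xi<x_1$. It is non-negative on the other gaps, where $\xi>x_1$.
The integral (\ref{constraint}) would be strictly positive, so this case does
not occur.

\item $j=2$ and $\ell_2<\ell_2^*$. Then $\nu$ is negative and nonzero on the second
gap, and non-negative elsewhere. Choose $\xi_0$ in the third band. Subtract
$(\xi_0-x_1)/(\xi_0-x_0)$ times (\ref{constraint}) from $G'(x_0)$ to obtain
\be
 G'(x_0)=\frac{x_1-x_0}{\xi_0-x_0}\int\frac{\xi-\xi_0}{\xi-x_1}\,
 \frac{d\nu(\xi)}{(\xi-x_0)^2}.
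\ee
The factor $(\xi-\xi_0)/(\xi-x_1)$ is positive on the first gap, negative on the
second, and positive on all higher gaps. It has the sign of $\nu$ everywhere, so
$G'(x_0)>0$.
\end{enumerate}
This proves (\ref{upper}) and the condition for equality. It also shows that
(\ref{match}) has only one solution, since each of two different solutions would
have a smaller $\chi$ than the other. The bound is attained by the bulk mass
(\ref{crystal}). Applying (\ref{flatbound}) to that background gives the last
inequality in (\ref{main}), whose proof is now complete.

For a light fermion, the expansion of (\ref{chiplus}) in appendix A gives the
optimal range
\be
 \rho^2<\frac{\kappa}{\cos\half\theta}-1\le
 \rho^2\Big[\ln\frac{4\sin\half\theta}{\rho}-\frac12+o(1)\Big]
 \qquad(\rho\to0,\ \theta\text{ fixed}).
 \label{light}
\ee
The correction to the factor $\cos\half\theta$ is thus always positive, and it
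cannot be tuned below $m_0^2/m_1^2$. Nor is it $O(m_0^2/m_1^2)$ uniformly in the
background, since it can be larger by one logarithm.

In Ref.~\cite{HNSS} the Yukawa coupling is normalized with the exact $W$ mass,
$r=2ym_W/(g_4m_0)$. For the $W$ boson $(I_+I_-)^{-1/2}=g_4f_H$, and (\ref{m0}) gives
$1<r/\kappa\le\theta/2\sw$. Hence
\be
 \frac{\cos\half\theta}{1-\rho^2}<r\le1 .
\ee
The value $r=1$ is reached only in flat space with $M=0$. Any warping and any
bulk mass reduce the Yukawa coupling.

\subsection{$SO(5)\times U(1)$ models}

The bounds on $\rho$ and $\chi$ involve only the function $F$. They hold for any
tower whose masses are the roots of
\be
 F(m)=S(\theta_H)^2,\qquad 0<S<1,
 \label{general}
\ee
provided that $\theta$ is replaced by $2\arcsin S$. Here $\theta_H$ is the Wilson line
phase of the model and $m_1$ is the second root of (\ref{general}). In
$SO(5)\times U(1)$ models $v=f_H\sin\theta_H$, and the Higgs coupling in units of its
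standard model value is
\be
 \kappa=\chi\,\sin\theta_H\,\frac{d\ln S}{d\theta_H}.
\ee
Table 2 lists towers of this form. In the notation of Refs.~\cite{HK,FHHOY}, $F$
equals $-S_LS_R$ for a fermion.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|}
\hline
tower & $S$ & $\kappa$\\ \hline
up-type quarks in the spinor \cite{FHHOY} & $\sin\half\theta_H$
 & $\chi\cos^2\half\theta_H$\\
top quark in the vector \cite{HOOS,HK} & $\propto\sin\theta_H$ & $\chi\cos\theta_H$\\
$W$ boson \cite{HOOS,FHHOY} & $\sin\theta_H/\sqrt2$ & $\chi\cos\theta_H$\\ \hline
\end{tabular}
\caption{Towers to which the bounds apply. The last two lines refer to the usual
limit of large UV brane masses. In the second line the two vector multiplets have
equal bulk masses.}
\end{table}

For the top quark of the GUT-inspired model \cite{FHHOY}, for example,
\be
 \frac{\cos^2\half\theta_H}{1-m_t^2/m_1^2}<\kappa_t
 \le\chi_+\cos^2\frac{\theta_H}2\le\frac{\sin\theta_H}{\theta_H},
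 \qquad m_1>m_t\cot\frac{\theta_H}4 .
\ee
At $\theta_H=0.1$ this means $0.9975<\kappa_t<0.9984$ and $m_1>39.9\,m_t$, whatever the
warp factor and the bulk mass.

\section{Conclusion and discussions}

We have found the infimum and the maximum of the tree-level Yukawa coupling over
all warp factors and bulk mass profiles, at a given Wilson line phase and a given
ratio $m_0/m_1$. The infimum is approached by a three-layer profile, and the
maximum is attained by a spectrum with one open gap. We have also found the
optimal range of the $W$ coupling in the $SU(3)$ model. The reduction of the Yukawa
couplings and the smallness of the non-universality, obtained in
Ref.~\cite{HNSS} from asymptotic formulae and numerical evaluation, follow from
these exact inequalities.

The bounds can be tested in principle. By the sum rule of Ref.~\cite{Falk2}, the
contribution of a whole tower of heavy quarks to gluon fusion is that of a single
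quark with $\chi=1$. If the top tower dominates, $\chi$ is thus the ratio of the
normalized $t\bar tH$ and $ggH$ couplings. The inequality
$\chi>(1-m_t^2/m_1^2)^{-1}$ then contains neither $\theta$ nor the geometry.

The results have a definite scope. They hold at tree level with $\theta$ as an
input, and they say nothing about the Higgs mass. Section 5 concerns the $SU(3)$
model only. In sections 4 and 6 the spectrum must have the form (\ref{general}).
A brane kinetic term for one chirality is the limit of a thin layer, as in
(\ref{layers}), so (\ref{main}) remains valid for it with non-strict inequalities.
With large kinetic terms for both chiralities on the same brane one finds instead
$m_0\propto\tan\half\theta$, which violates (\ref{flatbound}). Mixing of multiplets with
different bulk masses, which is needed for flavor mixing, is also outside
(\ref{general}). With IR brane masses the profile-dependent correction to the top
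Yukawa coupling is known to take either sign \cite{CDHS}. The optimal bounds for
such models remain an open problem.

\appendix

\section{Useful formulae for elliptic integrals}

Let $K$ and $E$ be the complete elliptic integrals of modulus $\epsilon$, and let
$R(\zeta)=|(\epsilon^2-\zeta^2)(1-\zeta^2)|^{1/2}$. Then
\be
 \int_0^\epsilon\frac{d\zeta}R=K,\quad
 \int_0^\epsilon\frac{\zeta^2d\zeta}R=K-E,\quad
 \int_\epsilon^1\frac{d\zeta}R=K',\quad
 \int_\epsilon^1\frac{\zeta^2d\zeta}R=E' .
\ee
The square root in (\ref{Q}) is positive at $\zeta=0$ and is continued through the
upper half-plane. On $(0,\epsilon)$ the function $Q_\epsilon$ increases to
$2(E'K+EK'-KK')$, which equals $\pi$ by Legendre's relation. On $(\epsilon,1)$ its
derivative is $2i(E'-K'm^2)/R$, whose integral vanishes. Hence $Q_\epsilon$ goes up a
vertical slit and returns to $\pi$. For $m>1$ it is real and increasing, and
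$Q_\epsilon\sim2K'm$ at infinity. It is therefore the Schwarz-Christoffel map onto a
comb with slits at $\pm\pi$.

To derive (\ref{light}), take $j=1$ and $\epsilon\to0$, and put $\Lambda=\ln(4/\epsilon)$.
We have $K'=\Lambda+O(\epsilon^2\Lambda)$ and
$E'=1+\half\epsilon^2(\Lambda-\half)+O(\epsilon^4\Lambda)$. With $m_0=\epsilon\sin\varphi$,
\be
 \half\theta=\half Q_\epsilon(m_0)
 =\varphi+\tfrac14\epsilon^2(\Lambda-\half)\sin2\varphi+O(\epsilon^4\Lambda),
\ee
and the expansion can be differentiated in $\varphi$. It follows that
\be
 \sw=\frac{m_0}\epsilon\Big[1+\half(\Lambda-\half)(\epsilon^2-m_0^2)
 +O(\epsilon^4\Lambda^2)\Big],\qquad
 \chi_+=1+(\Lambda-\half)m_0^2+O(\epsilon^4\Lambda^2).
\ee
In the second band $Q_\epsilon(m)-\pi=2\Lambda\sqrt{m^2-1}\,[1+O(1/\Lambda)]$, so that
$m_1^2=1+O(\Lambda^{-2})$. Thus $m_0^2=\rho^2[1+O(\Lambda^{-2})]$ and
$\Lambda=\ln(4\sw/\rho)+o(1)$, which gives (\ref{light}).

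\section{The extremal bulk mass}

The spectrum of the profile (\ref{crystal}) is known from the Gross-Neveu model
\cite{GN}. We verify it here in our conventions. The function $\mu=aM$ is odd about
$z=0$ and $z=L$, because Landen's transformation gives
$K\big(\frac{1-\epsilon}{1+\epsilon}\big)=\half(1+\epsilon)K'$. The extension used in
section 4.1 is therefore the same $\sn$ function. It satisfies
\be
 \mu'^2=\mu^4-2(1+\epsilon^2)\mu^2+(1-\epsilon^2)^2,\qquad
 \mu''=2\mu^3-2(1+\epsilon^2)\mu .
 \label{sn}
\ee
Each component of the mode function obeys $f^{-\prime}=-\mu f^-+mf^+$ and
$f^{+\prime}=\mu f^+-mf^-$. Put $U=1+\epsilon^2-2m^2-\mu^2$. By the second equation in
(\ref{sn}), the quadratic form
\be
 (U-\mu')(f^-)^2+4m\mu\,f^-f^++(U+\mu')(f^+)^2
\ee
is independent of $z$. By the first equation, its determinant is
\be
 U^2-\mu'^2-4m^2\mu^2=4(\epsilon^2-m^2)(1-m^2).
\ee
The coefficients of the form have period $2L$, so the transfer matrix over $2L$
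preserves it. A real unimodular $2\times2$ matrix has $|\Delta|\le1$ if it preserves a
definite form, and $|\Delta|\ge1$ if it preserves a nondegenerate indefinite form.
Hence $[\epsilon,1]$ is the only open gap on the positive axis. By the
Schwarz-Christoffel formula $q=j'Q_\epsilon$ for some positive integer $j'$. Comparing
$q\sim2Lm$ with $Q_\epsilon\sim2K'm$ gives $j'=L/K'=j$.

\begin{thebibliography}{99}
\bibitem{YH} Y.~Hosotani, Phys.\ Lett.\ B126 (1983) 309; Ann.\ Phys.\ 190 (1989) 233.
\bibitem{ACP} R.~Contino, Y.~Nomura and A.~Pomarol, Nucl.\ Phys.\ B671 (2003) 148;
 K.~Agashe, R.~Contino and A.~Pomarol, Nucl.\ Phys.\ B719 (2005) 165.
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ 83 (1999) 3370.
\bibitem{HNSS} Y.~Hosotani, S.~Noda, Y.~Sakamura and S.~Shimasaki,
 Phys.\ Rev.\ D73 (2006) 096006, hep-ph/0601241.
\bibitem{HS} Y.~Hosotani and Y.~Sakamura, Prog.\ Theor.\ Phys.\ 118 (2007) 935.
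\bibitem{HOOS} Y.~Hosotani, K.~Oda, T.~Ohnuma and Y.~Sakamura,
 Phys.\ Rev.\ D78 (2008) 096002.
\bibitem{HK} Y.~Hosotani and Y.~Kobayashi, arXiv:0812.4782.
\bibitem{FHHOY} S.~Funatsu, H.~Hatanaka, Y.~Hosotani, Y.~Orikasa and N.~Yamatsu,
 arXiv:1902.01603.
\bibitem{HKLT} K.~Hasegawa, N.~Kurahashi, C.S.~Lim and K.~Tanabe, arXiv:1201.5001.
\bibitem{AC} K.~Agashe and R.~Contino, Nucl.\ Phys.\ B742 (2006) 59.
\bibitem{HNU} Y.~Hosotani, S.~Noda and N.~Uekusa, arXiv:0912.1173;
 Y.~Hosotani, S.~Funatsu, H.~Hatanaka, Y.~Orikasa and N.~Yamatsu, arXiv:2303.16418.
\bibitem{Falk1} A.~Falkowski, Phys.\ Rev.\ D75 (2007) 025017, hep-ph/0610336.
\bibitem{Sakamura} Y.~Sakamura, Phys.\ Rev.\ D76 (2007) 065002.
\bibitem{Falk2} A.~Falkowski, arXiv:0711.0828.
\bibitem{anomaly} Y.~Hosotani, arXiv:2606.01829.
\bibitem{MO} V.A.~Marchenko and I.V.~Ostrovskii, Math.\ USSR Sbornik 26 (1975) 493.
\bibitem{EY} A.~Eremenko and P.~Yuditskii, {\it Comb functions}, arXiv:1109.1464.
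\bibitem{KK} P.~Kargaev and E.~Korotyaev, Commun.\ Math.\ Phys.\ 169 (1995) 597;
 math/0607814.
\bibitem{media} A.A.~Kutsenko, A.L.~Shuvalov, A.N.~Norris and O.~Poncelet,
 arXiv:1106.5407. For bounds on long-wave dispersion coefficients from Hill's
 discriminant, see {\it An arbitrary-order effective medium equation for the
 one-dimensional linear wave equation with periodic coefficients}, arXiv:2612.25594.
\bibitem{GN} M.~Thies, hep-th/0308164; G.~Ba\c{s}ar and G.V.~Dunne, arXiv:0806.2659.
\bibitem{CDHS} D.~Croon, B.M.~Dillon, S.J.~Huber and V.~Sanz, arXiv:1510.08482.
\end{thebibliography}

\end{document}
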